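\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\def\wt{\widetilde}
\def\wh{\widehat}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\PSL{\mathrm{PSL}}
\def\SL{\mathrm{SL}}
\def\PSU{\mathrm{PSU}}
\def\PSp{\mathrm{PSp}}
\def\Sp{\mathrm{Sp}}
\def\Sz{\mathrm{Sz}}
\def\Hom{\mathrm{Hom}}
\def\U{\mathbf{U}}
\def\PU{\mathbf{PU}}
\def\GG{\mathbb{G}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Fbar{\overline{\mathbb{F}}_p}
\def\MM{\mathcal{M}}
\def\MMbar{\overline{\mathcal{M}}}
\def\HH{\mathcal{H}}
\def\XOS{X_1^{OS}}

\title{Free subgroups and group actions on acyclic $2$-complexes}
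\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if a finite simple group $G\not\cong A_5$ acts without fixed points on a finite acyclic $2$-complex $X$, then $\pi_1(X)$ contains a nonabelian free group and has irreducible unitary representations of arbitrarily large degree. As a consequence, a finite group acts without fixed points on some finite acyclic $2$-complex with finite fundamental group if and only if it maps onto $A_5$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The main result of this article is the following:

\begin{maintheorem}\label{thmA}
Let $G$ be $\PSL_2(q)$ with $q>5$ and $q\equiv\pm3\pmod 8$, or $\PSL_2(2^r)$ with $r\geq 3$, or $\Sz(2^r)$ with $r\geq3$ odd. Let $X$ be a finite acyclic $2$-dimensional $G$-complex without fixed points. Then $\pi_1(X)$ has a finite-dimensional linear representation, over some field, whose image is not virtually solvable. In particular, $\pi_1(X)$ contains a nonabelian free group and has irreducible unitary representations of arbitrarily large finite degree.
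\end{maintheorem}

By the work of Oliver and Segev \cite{OS}, these groups and $A_5$ are all the finite simple groups which act without fixed points on an acyclic $2$-complex. Under the hypotheses of Theorem~\ref{thmA}, a nontrivial unitary representation of $\pi_1(X)$ was found by Piterman and Sadofschi Costa for $q\equiv5\pmod 8$ \cite[Theorem C]{part2} and by Sadofschi Costa in the other cases \cite[Theorem B]{part1}. This settled, for finite complexes, the conjecture of Casacuberta and Dicks \cite{CD} that a finite group acting on a contractible $2$-complex fixes a point. Recently Sadofschi Costa \cite{SC26} deduced the whole conjecture from the finite case and the solution of Whitehead's asphericity problem \cite{BIKM}.

These results leave open whether $\pi_1(X)$ can be finite. For $A_5$ it can: the $2$-skeleton of the Poincar\'e sphere is a fixed point free acyclic $A_5$-complex with fundamental group $\SL_2(5)$. Thus the list of groups in Theorem~\ref{thmA} is as large as possible. For $A_5$ it was shown in \cite{SC20} that $\pi_1(X)$ is always infinite or maps onto $A_5$. For arbitrary finite groups we obtain the following.

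\begin{maintheorem}\label{thmB}
Let $G$ be a finite group and let $X$ be a finite acyclic $2$-dimensional $G$-complex without fixed points. If $\pi_1(X)$ has no nonabelian free subgroup, then $G$ maps onto $A_5$ and $\pi_1(X)$ maps onto $\SL_2(5)$. Consequently, a finite group acts without fixed points on some finite acyclic $2$-complex with finite fundamental group if and only if it maps onto $A_5$.
\end{maintheorem}

We start from the representation given by the degree argument of \cite{part1,part2}. The difficulty is that this argument does not prevent the image from being finite or virtually abelian. If the image is imprimitive, we show that $\pi_1(X)$ is large by means of a criterion of Howie. If it is finite and simple, we identify it using the classification of the finite simple groups, and then we deform its natural representation in the defining characteristic.

We do not decide whether Theorem~\ref{thmB} holds for infinite complexes, whether the first representation in Theorem~\ref{thmA} can be chosen unitary, or whether $\SL_2(5)$ is the only finite fundamental group that occurs for $A_5$.

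\section{Virtually solvable linear groups}

A subgroup of $\PGL_n(K)$ is called irreducible or primitive if its preimage in $\GL_n(K)$ is.

\begin{lemma}\label{primitive}
Let $K$ be algebraically closed. An irreducible, primitive and virtually solvable subgroup of $\PGL_n(K)$ is finite.
\begin{proof}
Let $S$ be the identity component of the Zariski closure of the preimage in $\GL_n(K)$. It is solvable, so it has a common eigenvector by the Lie--Kolchin theorem. The weight spaces of $S$ are permuted by the group. By irreducibility their direct sum is $K^n$, and by primitivity there is only one of them. Thus $S$ consists of scalars.
\end{proof}
\end{lemma}

\begin{lemma}\label{lifts}
Let $R$ be a local domain and let $\Lambda\leq\PGL_n(R)$ be virtually solvable. Suppose that the reduction $L$ of $\Lambda$ modulo the maximal ideal is finite, simple and absolutely irreducible, and that $|L|$ does not divide $n!$. Then $\Lambda$ is finite.
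\begin{proof}
Let $K$ be an algebraic closure of the fraction field of $R$. By Burnside's theorem and Nakayama's lemma, a subgroup of $\Lambda$ which maps onto $L$ is irreducible over $K$. The kernel of the action of $\Lambda$ on a system of imprimitivity is normal and its index divides $n!$. It therefore maps onto $L$, so the system has only one block. Now Lemma~\ref{primitive} applies.
\end{proof}
\end{lemma}

\begin{lemma}\label{consequences}
Let $\pi$ be a finitely generated group with a linear quotient $\Lambda$ which is not virtually solvable. Then $\pi$ has irreducible unitary representations of arbitrarily large finite degree. It also has a nonabelian free subgroup each of whose nontrivial elements survives in some finite quotient of $\pi$.
\begin{proof}
The group $\Lambda$ is residually finite by Malcev's theorem and contains a nonabelian free group by the Tits alternative \cite{Tits}. Lifting this subgroup to $\pi$ gives the second assertion. If the character degrees of the finite quotients of $\Lambda$ were bounded, these quotients would have abelian subgroups of index at most some constant $c$ \cite[Theorem 12.23]{Isaacs}. The intersection of the finitely many subgroups of index at most $c$ in $\Lambda$ would then be abelian, a contradiction.
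\end{proof}
\end{lemma}

\section{The \texorpdfstring{$G$}{G}-complex \texorpdfstring{$X$}{X} and the group \texorpdfstring{$\Gamma$}{Gamma}}\label{sectionComplex}

A $G$-complex is a $G$-CW complex, and acyclic means $\Z$-acyclic. We use the following results from \cite[Theorems 4.1, A and B]{OS}.

\begin{theorem}[Oliver--Segev]\label{OSthm}
Let $G$ be a finite group and let $X$ be an acyclic $2$-dimensional $G$-complex with $X^G=\emptyset$.
\begin{enumerate}
\item[(i)] If $H\leq G$ is solvable, then $X^H$ is acyclic, and in particular nonempty.
\item[(ii)] There is $N\triangleleft G$ such that $X^N$ is acyclic and $G/N$ is $A_5$ or a group in Theorem~\ref{thmA}.
\item[(iii)] If $G$ is simple, all stabilizers are solvable.
\end{enumerate}
\end{theorem}

Let $G$ be $A_5=\PSL_2(4)$ or one of the groups in Theorem~\ref{thmA}. Let $B$ be a Borel subgroup and let $D$ be the normalizer of the nonsplit torus $C$ whose order is given in Table~\ref{tableGroups}. We need only two properties of the Oliver--Segev graph $\XOS(G)$, see \cite[Examples 3.4, 3.5 and 3.7]{OS}: its edge stabilizers are abelian, and it has vertices $v_0$ and $v_1$, in different orbits, with stabilizers $B$ and $D$.

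We call an acyclic $G$-complex \emph{standard} if it results from attaching $k$ free orbits of edges and $k+1$ free orbits of $2$-cells to $\XOS(G)$, for some $k\geq0$. By \cite[Theorem 3.8]{part1}, the fundamental group of any finite acyclic fixed point free $2$-dimensional $G$-complex maps onto that of a standard one. Outside Section~\ref{sectionProof} we assume that $X$ is standard.

Write $\pi=\pi_1(X)$ and let $\Gamma$ be the group of lifts of elements of $G$ to the universal cover $\wt X$. There is an extension
\[1\to\pi\to\Gamma\to G\to1,\]
and $\Gamma$ is perfect because $\pi$ and $G$ are. Let $\Gamma_H$ denote the preimage of $H\leq G$.

If $H$ is solvable, the stabilizer in $\Gamma_H$ of a vertex lying over $X^H$ is a copy of $H$. Since $X^H$ is connected, this copy is unique up to conjugation by $\pi$. We identify $H$ with such a copy, lifting the subgroups of $B$ inside the copy of $B$. Solvable subgroups which are conjugate in $G$ are then conjugate in $\Gamma$.

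\begin{lemma}\label{balanced}
Let $H\leq G$ be solvable and nontrivial. Then, for some $b$, the group $\Gamma_H$ is obtained from $H$ by adding $b$ generators and $b$ relations.
\begin{proof}
For $1\neq H'\leq H$ the set $X^{H'}$ is an acyclic graph, that is, a tree. Any intersection of these trees is again one of them, so their union is a tree. Collapsing it gives an $H$-complex with one fixed vertex in which all other cells are permuted freely. The preimage of a maximal tree in the quotient of the $1$-skeleton is an $H$-invariant tree, and we collapse it too. We are left with one vertex and with free orbits of $1$-cells and $2$-cells. These give the generators and the relations of $\Gamma_H=\pi\rtimes H$ over $H$, and their numbers agree since $\chi(X)=1$.
\end{proof}
\end{lemma}

\section{Representations and the Borel subgroup}

Write $q=p^r$ with $p$ prime. Passing to a subfield, we see that each group in Theorem~\ref{thmA} contains a group of the same list for which
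\begin{equation}\label{star}
r=1\text{ and }p\geq11,\qquad\text{or}\qquad r\text{ is an odd prime and }p\leq5,\qquad\text{or}\qquad q=16.\tag{$*$}
\end{equation}
From now on $G$ satisfies \eqref{star}, unless we say otherwise.

The Borel subgroup is a Frobenius group $B=U\rtimes T$, where $U$ is a $p$-group and $T$ is cyclic of order $t$. Let $Z$ be the center of $U$, so that $Z=U$ for $\PSL_2(q)$. The group $T$ acts on $Z$ as the subgroup of order $t$ of $\F_q^\times$ acts on $\F_q$. For $\Sz(q)$ the same holds for $U/Z$. Table~\ref{tableGroups} defines the integer $m$. Note that $5\leq m<t^2$.

\renewcommand{\arraystretch}{1.25}
\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$G$ & $t=|T|$ & $|C|$ & $m$\\
\hline
$\PSL_2(q)$, $q$ odd & $(q-1)/2$ & $(q+1)/2$ & $t$\\
$\PSL_2(q)$, $q$ even & $q-1$ & $q+1$ & $t$\\
$\Sz(q)$ & $q-1$ & $q+\sqrt{2q}+1$ & $t\sqrt{q/2}$\\
\hline
\end{tabular}
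\medskip
\caption{The cyclic subgroups $T$ and $C$, and the degree $m$.}
\label{tableGroups}
\end{table}

Let $\wh G=\SL_2(q)$ if $q\equiv5\pmod8$ and let $\wh G=G$ otherwise. We write $\wh H$ for the preimage of $H\leq G$ in $\wh G$. The next facts are read from the character tables, see \cite[\S38]{Dornhoff}, \cite{Suzuki} and \cite[Proposition 4.2]{part2}.

\begin{proposition}\label{characters}\leavevmode
\begin{enumerate}
\item[(i)] An irreducible complex representation of $B$ which is nontrivial on $Z$ has degree $m$.
\item[(ii)] There is a representation $\rho_0\colon\wh G\to\U(m)$ which is irreducible on $\wh B$. It induces an embedding $G\to\PU(m)$.
\item[(iii)] For $\PSL_2(2^r)$ we can choose $\rho_0$ so that a generator of $C$ has trace $-\zeta-\zeta^{-1}$, where $\zeta$ has order $q+1$. The absolute value of this trace is irrational.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{smallReps}
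Let $K$ be an algebraically closed field of characteristic different from $p$. If $n<t$, then every homomorphism $B\to\PGL_n(K)$ is trivial on $U$. Consequently, the restriction of $\rho_0$ to $B$ is not a tensor product of two projective representations of degree greater than $1$.
\begin{proof}
Commutators of lifts to $\GL_n(K)$ define a $T$-invariant alternating form on the $\F_p$-space $Z$. A generator of $T$ has eigenvalues $\alpha^{p^i}$, $0\leq i<r$, on this space, where $\alpha$ has order $t$. By \eqref{star} we have $t>1+p^j$ for $0<j<r$. Hence no two of these eigenvalues have product $1$, and the form is zero.

The preimage of $Z$ is therefore abelian and diagonalizable. Its characters which are the identity on scalars form a torsor under $\Hom(Z,K^\times)$. Since $\gcd(t,q)=1$, the group $T$ fixes one of them, and then it permutes the others freely. As $n<t$, only the fixed character occurs. Thus $Z$ acts trivially. For $\Sz(q)$ we repeat the argument with $U/Z$.

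In a tensor decomposition of $\rho_0|_B$ some factor has degree at most $\sqrt m<t$. The group $B$ acts on it irreducibly through the cyclic group $T$, so this degree is $1$.
\end{proof}
\end{lemma}

\section{The proof of Theorems \ref{thmA} and \ref{thmB}}\label{sectionProof}

We say that an action of $\Gamma$ on a set $\Omega$ is \emph{small} if $1<|\Omega|\leq m$ and $B$ is transitive on $\Omega$. Recall that a group is \emph{large} if it has a finite index subgroup which maps onto a nonabelian free group. Inducing a faithful representation of this free group, we see that a large group has a linear quotient which is not virtually solvable.

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Lemma~\ref{consequences} it is enough to prove the first assertion. By Theorem~\ref{OSthm}(iii) we may replace $G$ by a subgroup satisfying \eqref{star}, and then we may assume that $X$ is standard.

Proposition~\ref{existence} below gives a homomorphism $\rho_1\colon\Gamma\to\PU(m)$ which is nontrivial on $\pi$. Since projective linear groups are linear and $\pi$ has finite index in $\Gamma$, we may assume that $L=\rho_1(\Gamma)$ is virtually solvable. If $\Gamma$ has a small action, then $\pi$ is large by Proposition~\ref{large}. Otherwise $L$ is isomorphic to $G$ or to $\PSp_{2r}(p)$ by Proposition~\ref{image}, and Proposition~\ref{deformation} provides the representation.
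\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Take $N$ as in Theorem~\ref{OSthm}(ii). Since $H_*(X,X^N)=0$, the group $\pi_1(X)$ is obtained from $\pi_1(X^N)$ by adding equally many generators and relations, with invertible exponent matrix. By the Gerstenhaber--Rothaus theorem \cite{GR}, such a system of equations can be solved in any compact connected Lie group. So every unitary representation of $\pi_1(X^N)$ extends to $\pi_1(X)$.

If $G/N\not\cong A_5$, the free subgroup of $\pi_1(X^N)$ given by Theorem~\ref{thmA} and Lemma~\ref{consequences} therefore embeds in $\pi_1(X)$. Hence $G/N\cong A_5$.

In this case Proposition~\ref{existence} gives a nontrivial representation of $\pi_1(X^N)$ in $\U(2)$, as in \cite{SC20}, and we extend it to $\pi_1(X)$. The image is perfect, so it is an irreducible primitive subgroup of $\mathbf{SU}(2)$. It is virtually solvable by the Tits alternative, hence finite by Lemma~\ref{primitive}, hence isomorphic to $\SL_2(5)$. Finally, any group which maps onto $A_5$ acts without fixed points on the $2$-skeleton of the Poincar\'e sphere.
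\end{proof}

\section{The degree of \texorpdfstring{$W$}{W}}

The representation in this section is the one constructed in \cite{part1,part2}. We include a proof because we need its restrictions to the stabilizers. Lemma~\ref{degree} is a uniform variant of the argument in \cite[Proposition 7.2]{part2}. In this section we also allow $G=A_5$, with $\wh G=\SL_2(5)$ and $\rho_0$ irreducible of degree $m=2$.

In all cases $\rho_0(\wh B)$ is irreducible and $\rho_0(\wh D)$ is nonabelian. Moreover $\wh G_e$ is abelian for every edge $e$ at $v_1$. Indeed, when $\wh G\neq G$ the abelian subgroups of $D$ are cyclic.

The group $G$ acts on $\GG=\U(m)$ by conjugation through $\rho_0$. For an oriented edge $e$, let $e^-$ be its origin, $e^+$ its end and $\bar e$ its reverse. Let $\MM$ be the space of equivariant maps $\tau$ from the oriented edges of $X$ to $\GG$ such that $\tau(\bar e)=\tau(e)^{-1}$. It is a product of centralizers. Let $\HH$ be the compact group of equivariant maps $h\colon X^{(0)}\to\GG$ with $h(v_0)=1$. It acts on $\MM$ by
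\[(h\tau)(e)=h(e^-)\tau(e)h(e^+)^{-1}.\]
The action is free because $X$ is connected, so $\MMbar=\MM/\HH$ is a closed manifold.

We may assume that representatives for the orbits of $2$-cells are attached along closed edge paths $\xi_0,\dots,\xi_k$ based at $v_0$. Multiplying the values of $\tau$ along these paths defines a map
\[W\colon\MMbar\to\GG^{k+1}.\]

\begin{lemma}\label{regular}
The map $W$ is a local diffeomorphism at the class of $\tau=1$.
\begin{proof}
Let $\mathfrak g$ be the Lie algebra of $\GG$. Since $X$ is acyclic, the sequence
\[0\to\mathfrak g^G\to C^0(X;\mathfrak g)^G\to C^1(X;\mathfrak g)^G\to C^2(X;\mathfrak g)^G\to0\]
is exact. As $\mathfrak g^B=\mathfrak g^G$, the Lie algebra of $\HH$ is a complement to $\mathfrak g^G$ in $C^0(X;\mathfrak g)^G$. Up to sign, the two coboundaries are the differentials at $1$ of the orbit map $\HH\to\MM$ and of $W$.
\end{proof}
\end{lemma}

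\begin{lemma}\label{degree}
The map $W$ is homotopic to a map which is not surjective.
\begin{proof}
For a vertex $u$, let $\mathcal A_u$ be the $*$-algebra spanned by $\rho_0(\wh G_u)$. Fix a noncommutative simple factor of $\mathcal A_{v_1}$. For one edge $e$ in each $D$-orbit of oriented edges with origin $v_1$, choose a minimal orthogonal projection $P_e$ of this factor which commutes with the abelian group $\rho_0(\wh G_e)$. Extend $e\mapsto P_e$ equivariantly, and set $P_e=0$ if $e^-\notin Gv_1$.

Suppose that some $\xi_j$ enters a vertex $u\in Gv_1$ through $e$ and leaves it through $e'$. There is a unitary $a\in\mathcal A_u$ such that $aP_{e'}a^{-1}=P_{\bar e}$. Insert $a$ between $\tau(e)$ and $\tau(e')$ in the product defining $W$, and do the same at every such passage. The unitary group of $\mathcal A_u$ is connected and commutes with $h(u)$ for all $h\in\HH$. We thus obtain a map $W'\colon\MMbar\to\GG^{k+1}$ homotopic to $W$.

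By the choice of the matrices $a$, the lift of $W'$ to $\MM$ is invariant under the flow
\[\tau(e)\mapsto\exp(i\theta P_e)\,\tau(e)\exp(-i\theta P_{\bar e}).\]
This flow is nowhere tangent to the $\HH$-orbits. Otherwise there would be $\tau\in\MM$ and $Y$ in the Lie algebra of $\HH$ such that
\[(Y(e^-)-iP_e)\,\tau(e)=\tau(e)\,(Y(e^+)-iP_{\bar e})\]
for every $e$. Follow a shortest path from $v_0$ to $Gv_1$. Since $Y(v_0)=0$, the function $Y$ vanishes at all its vertices but the last one $u$, where $Y(u)=iP_{\bar e}$ for the last edge $e$. This is impossible, since $Y(u)$ commutes with $\mathcal A_u$ and $P_{\bar e}$ does not.

Hence $dW'$ is nowhere injective. By Lemma~\ref{regular} we have $\dim\MMbar=\dim\GG^{k+1}$, so $W'$ is not surjective by Sard's theorem.
\end{proof}
\end{lemma}

\begin{proposition}\label{existence}
There is a homomorphism $\rho_1\colon\Gamma\to\PU(m)$ whose restriction to $\pi$ is nontrivial and lifts to $\U(m)$, and whose restriction to each solvable $H\leq G$ is conjugate to that of $\rho_0$.
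\begin{proof}
The degree of $W$ modulo $2$ is zero by Lemma~\ref{degree}. By Lemma~\ref{regular}, there is then $\tau\notin\HH\cdot1$ with $W(\tau)=1$. The product of $\tau$ around every $2$-cell is trivial. So there is $f\colon\wt X^{(0)}\to\GG$ with $f(e^+)=f(e^-)\tau(e)$ and $f(\wt v_0)=1$, where $\wt v_0$ is a lift of $v_0$. For $\gamma\in\Gamma$ and $g\in\wh G$ with the same image in $G$, set
\[\rho(\gamma,g)=f(\gamma x)\rho_0(g)f(x)^{-1}.\]
Since $\tau$ is equivariant, this does not depend on the vertex $x$. It follows that $\rho$ is a representation of $\Gamma\times_G\wh G$, and it induces $\rho_1\colon\Gamma\to\PU(m)$. Taking $x$ fixed by $H$ proves the last assertion.

Suppose that $\rho$ is trivial on $\pi$. Then it is a representation of $\wh G$ which has the character of $\rho_0$ and agrees with $\rho_0$ on $\wh B$. By Schur's lemma $\rho=\rho_0$. Thus $f$ descends to some $h\in\HH$ with $h\tau=1$, a contradiction. As $\pi$ is perfect, $\rho_1(\pi)$ is nontrivial as well.
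\end{proof}
\end{proposition}

\section{Small actions of \texorpdfstring{$\Gamma$}{Gamma}}

We use the following criterion of Howie \cite[\S2]{Howie}, in the form given by Button \cite[Theorem 2.1 and the note after it]{Button}.

\begin{theorem}[Howie]\label{howie}
Let $J$ be a finitely presented group and let $\nu\colon J\to\Z$ be onto. If $H_1(\ker\nu;\F_p)$ is not a torsion $\F_p[\Z]$-module, then $J$ is large.
\end{theorem}

Suppose that $\Gamma$ has a small action on $\Omega$. Replacing $\Omega$ by a system of blocks, we assume that the action is primitive. Let $\psi\colon\Gamma\to Q$ be the map onto the induced permutation group. By Proposition~\ref{characters}(i) we have $\psi(Z)=1$.

It follows that $q$ is odd. Otherwise every involution of $G$ is conjugate into $Z$, so $\psi$ kills the dihedral group $N_G(T)$. It then kills $B$, which is generated by conjugates of $T$, and this contradicts transitivity.

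Thus $U=Z$ acts trivially, $|T|=m$, $|C|=m+1$, and $\psi(T)$ is a regular cyclic group. By the theorems of Burnside and Schur, a primitive group with a regular cyclic subgroup is solvable or $2$-transitive. Since $Q$ is perfect, it is $2$-transitive. Also $\psi(\pi)=Q$, because $Q/\psi(\pi)$ is a quotient of $G$ in which $U$ is trivial. For a complex representation $V$ of $Q$ we put
\[\delta(V)=\dim V^C-\dim V^T.\]

\begin{lemma}\label{euler}
We have $\dim H^1(\Gamma_B;V)\geq\delta(V)/2$.
\begin{proof}
The group $G$ acts on the complex $\Hom_\pi(C_*(\wt X),V)$. Let $H^*$ be its cohomology. For $g\in G$ the set $X^g$ is connected and has Euler characteristic $1$. So the alternating trace of $g$ on $H^*$ is the trace on $V$ of a lift of $g$ which fixes a vertex.

The group $G$ is partitioned by $q+1$ conjugates of $U$, $q(q+1)/2$ conjugates of $T$ and $q(q-1)/2$ conjugates of $C$. The sum of the alternating traces is therefore
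\[q^2\dim V+\tfrac{q(q+1)}2\left(\tfrac{q-1}2\dim V^T-\dim V\right)+\tfrac{q(q-1)}2\left(\tfrac{q+1}2\dim V^C-\dim V\right).\]
Dividing by $|G|$, we see that $(H^*)^G$ has Euler characteristic $\chi_G=(\dim V^T+\dim V^C)/2$. The Euler characteristic of $(H^*)^B$ is $\chi_B=\dim V^B=\dim V^T$. Hence
\[\dim H^1(\Gamma_B;V)=\dim(H^1)^B=\dim(H^0)^B+\dim(H^2)^B-\chi_B\geq\chi_G-\chi_B.\qedhere\]
\end{proof}
\end{lemma}

\begin{lemma}\label{choice}
There are an irreducible representation $V$ of $Q$ and a subgroup $T_1\leq T$ such that $\delta(V)>0$ and $V^{T_1}\neq0$. If $r=1$, we can take $T_1\neq1$.
\begin{proof}
Write $\C\Omega=\C\oplus V_0$. Then $V_0$ is irreducible and $V_0^T=0$. Since $|\Omega|$ divides $m$, the group $C$ is intransitive, so $\delta(V_0)>0$. If $r>1$, take $V=V_0$ and $T_1=1$. If $m$ is composite, take $V=V_0$ and let $T_1$ be an intransitive subgroup of prime order.

In the remaining case $|\Omega|=m$ and $q=2m+1$ are prime, and $Q$ contains the dihedral group $\psi(N_G(T))$ of order $2m$. A perfect transitive group of prime degree $m$ is $A_m$, $\PSL_2(11)$, $M_{11}$, $M_{23}$, or $\PSL_n(s)$ with $n$ prime and $m=(s^n-1)/(s-1)$, see \cite{Guralnick}. In the last four cases the normalizer of a subgroup of order $m$ has order $55$, $55$, $253$ and $mn$. So either $Q=A_m$ or $m>5$ is a Fermat prime. The second option gives $5\mid q$. Hence $Q=A_m$.

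Write $V_0\otimes V_0=\C\oplus V_0\oplus V'$. For $m>5$ the representation $V'$ has two irreducible constituents, whose $T$-fixed spaces have dimensions $(m-1)/2$ and $(m-3)/2$. For $m=5$ it has three, each with a $T$-fixed line. Taking $T_1=T$, it is enough to show that $\delta(V')>0$.

Let $\mu_\lambda$ be the multiplicity in $V_0$ of the character $\lambda$ of $C$. As $V_0$ is self-dual and $\sum\mu_\lambda=m-1=\dim(V_0\otimes V_0)^T$, we have
\[\delta(V')=\sum_\lambda\mu_\lambda(\mu_\lambda-1)-\mu_1.\]
The involution of $C$ is conjugate into $N_G(T)$, so it fixes exactly one point of $\Omega$. Thus $C$ has one fixed point and its other $\mu_1$ orbits have even size. Consequently the character of order $2$ also has multiplicity $\mu_1$. Since $m-1$ does not divide $m+1$, we have $\mu_1\geq2$. Therefore $\delta(V')\geq2\mu_1(\mu_1-1)-\mu_1>0$.
\end{proof}
\end{lemma}

\begin{proposition}\label{large}
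If $\Gamma$ has a small action, then $\pi$ is large.
\begin{proof}
Take $V$ and $T_1$ as in Lemma~\ref{choice} and let $J=\Gamma_B\cap\psi^{-1}(\psi(T_1))$. The representation $V$ is a summand of $\C[Q/\psi(T_1)]=\C[\Gamma_B/J]$. By Lemma~\ref{euler} and Shapiro's lemma we have $H^1(J;\C)\neq0$, so there is an epimorphism $\nu\colon J\to\Z$.

Let $K=\Fbar(x)$ and let $x^\nu$ be the character $\gamma\mapsto x^{\nu(\gamma)}$ of $J$. We regard each character $\lambda\colon T\to\Fbar^\times$ as a character of $\Gamma_B$ through $\Gamma_B\to B\to T$, and we set
\[M_\lambda=\lambda\otimes\mathrm{Ind}_J^{\Gamma_B}(x^\nu).\]
Since $\nu$ vanishes on finite subgroups, the restriction of $M_\lambda$ to $B$ is $\lambda\otimes K[Q/\psi(T_1)]$. In particular $U$ acts trivially. Put $n_\lambda=\dim M_\lambda^T$. The group $T$ acts on $\Hom(U,K)$ with characters $\alpha,\alpha^p,\dots,\alpha^{p^{r-1}}$, where $\alpha$ generates the character group of $T$. Thus
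\[\dim H^0(B;M_\lambda)=n_\lambda,\qquad\dim H^1(B;M_\lambda)=\sum_{i=0}^{r-1}n_{\lambda\alpha^{p^i}}.\]

For some $\lambda$ the second number is larger than the first. If $r>1$, this follows by summing over $\lambda$. If $r=1$, then $T$ does not act freely on $Q/\psi(T_1)$, so the number of orbits $n_1$ exceeds the average of the $n_\lambda$. Hence $n_\lambda$ is not constant, and $n_{\lambda\alpha}>n_\lambda$ for some $\lambda$.

Fix such a $\lambda$. By Lemma~\ref{balanced}, the spaces of $1$-cocycles satisfy
\[\dim Z^1(\Gamma_B;M_\lambda)\geq\dim Z^1(B;M_\lambda)=\dim M_\lambda-\dim H^0(B;M_\lambda)+\dim H^1(B;M_\lambda)>\dim M_\lambda.\]
Therefore $H^1(J;\lambda x^\nu)=H^1(\Gamma_B;M_\lambda)\neq0$. The subgroup $J'=J\cap\ker\lambda$ has index prime to $p$ in $J$, so $H^1(J';x^\nu)\neq0$. This means that $H_1(J'\cap\ker\nu;\F_p)$ is not a torsion module over $\F_p[\nu(J')]$. By Theorem~\ref{howie}, the finite index subgroup $J'$ of $\Gamma$ is large, and then so is $\pi$.
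\end{proof}
\end{proposition}

\section{The image of \texorpdfstring{$\rho_1$}{rho1}}

In this section we assume that $L=\rho_1(\Gamma)$ is virtually solvable and that $\Gamma$ has no small action. The first step is the usual reduction by Clifford theory.

\begin{lemma}\label{simple}
The group $L$ is finite, nonabelian and simple.
\begin{proof}
Since $B$ is irreducible, a nontrivial system of imprimitivity would give a small action. So $L$ is primitive, and it is finite by Lemma~\ref{primitive}. Let $N$ be a minimal normal subgroup. By primitivity and Clifford theory, $\C^m=V_1\otimes V_2$, where $L$ acts projectively on both factors and $N$ acts irreducibly on $V_1$ and trivially on $V_2$. By Lemma~\ref{smallReps} we have $\dim V_2=1$. Hence $N$ is irreducible.

Suppose that $N$ is an elementary abelian $\ell$-group. An irreducible abelian subgroup of $\PGL_m(\C)$ has order $m^2$ and is its own centralizer. Then $m=\ell^a$, so $G=\PSL_2(q)$, $m=t$ and $\ell\neq p$. The group $U=[U,T]$ acts faithfully on $N\cong\F_\ell^{2a}$. Lemma~\ref{smallReps} gives $2a\geq\ell^a$, which contradicts $m\geq5$.

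Therefore $N$ is a product of $j$ nonabelian simple groups. Correspondingly, $\C^m$ is a tensor product of $j$ factors, so $2^j\leq m$. The group $B$ permutes the simple factors transitively, for otherwise it would preserve a tensor decomposition. Since there is no small action, $j=1$. As $N$ is perfect and irreducible, its centralizer is trivial. Thus $L/N$ is solvable by Schreier's conjecture, and $L=N$ because $L$ is perfect.
\end{proof}
\end{lemma}

Let $S$ be a simple group of Lie type over $\F_s$ whose order has a prime divisor greater than $17$. Table~\ref{tableLie} records three numbers:
\begin{itemize}
\item an integer $d$ such that $S$ embeds in $\PGL_d(\overline\F_s)$;
\item a lower bound $e$ for the degree of a nontrivial complex projective representation of $S$;
\item an upper bound $h$ for any odd prime which is the multiplicative order of $s$ modulo a prime divisor of $|S|$.
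\end{itemize}
The bound $h$ comes from the order formulas. The bound $e$ is that of Landazuri and Seitz \cite{LS}, see \cite[Table 5.3.A]{KL}, weakened in some rows. The condition on $|S|$ removes the exceptions in their table.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$S$ & $d$ & $e$ & $h$\\
\hline
$\PSL_2(s)$ & $2$ & $(s-1)/\gcd(2,s-1)$ & $1$\\
$\PSL_n(s)$, $n\geq3$ & $n$ & $s^{n-1}-1$ & $n$\\
$\PSU_n(s)$, $n\geq3$ & $n$ & $(s^n-s)/(s+1)$ & $n/2$\\
$\PSp_{2n}(s)$, $n\geq2$, $s$ odd & $2n$ & $(s^n-1)/2$ & $n$\\
$\PSp_{2n}(s)$, $n\geq2$, $s$ even & $2n$ & $s^{n-1}(s^{n-1}-1)(s-1)/2$ & $n$\\
$\Omega_{2n+1}(s)$, $n\geq3$, $s$ odd & $2n+1$ & $s^{n-1}(s^{n-1}-1)$ & $n$\\
$\mathrm P\Omega^\pm_{2n}(s)$, $n\geq4$ & $2n$ & $(s^{n-1}+1)(s^{n-2}-1)$ & $n$\\
$\Sz(s)$ & $4$ & $(s-1)\sqrt{s/2}$ & $1$\\
${}^2G_2(s)$ & $7$ & $s(s-1)$ & $1$\\
$G_2(s)$, ${}^3D_4(s)$ & $8$ & $s^3-s$ & $3$\\
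${}^2F_4(s)$ & $26$ & $s^5$ & $1$\\
$F_4(s)$ & $26$ & $s^7$ & $3$\\
$E_6(s)$, ${}^2E_6(s)$ & $27$ & $s^{10}$ & $5$\\
$E_7(s)$, $E_8(s)$ & $248$ & $s^{16}$ & $7$\\
\hline
\end{tabular}
\medskip
\caption{Bounds for the simple groups of Lie type.}
\label{tableLie}
\end{table}

\begin{proposition}\label{image}
Either $L\cong G$, or $p$ is odd, $r\geq3$ and $L\cong\PSp_{2r}(p)$.
\begin{proof}
The simple group $L$ has an irreducible complex projective representation of degree $m$. It contains a copy of every solvable subgroup of $G$, so $|G|$ divides $|L|$.

\emph{Alternating groups.} Suppose that $L=A_n$. Proposition~\ref{characters}(i), applied to the permutation module, gives $n\geq m+1$. Moreover $n\geq9$: if $m\leq7$, then $G$ has an element of order $9$, $11$ or $13$. For $n\geq9$ the least degree of a nontrivial complex projective representation of $A_n$ is $n-1$, and for $n\geq10$ it is attained only by the standard representation. Hence $n=m+1$ and $B$ is $2$-transitive on $n$ points. Its abelian normal subgroup $Z$ is then regular, so $q=m+1$ and $G=\PSL_2(2^r)$ with $r\geq4$. The standard representation has integer traces, which contradicts Proposition~\ref{characters}(iii).

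\emph{Small degrees.} Suppose that $m\leq15$. Then $G$ is $\Sz(8)$ or $\PSL_2(q)$ with $q=8,11,13,16,19,27,29$. We use the list of quasisimple groups with an irreducible representation of degree $m$ in \cite{HM}. Apart from alternating groups and the groups in the statement, the only simple quotients of order divisible by $|G|$ are $\PSU_3(3)$ and $\Sp_6(2)$ for $G=\PSL_2(8)$, and $\PSp_6(3)$ for $G=\Sz(8)$. The first has no element of order $9$. The second is excluded by Proposition~\ref{characters}(iii), as its representation of degree $7$ is rational. The third is excluded by Lemma~\ref{smallReps}, as $6<t$.

From now on $m>15$. Then $q=p\geq37$, or $q=125$, or $r\geq5$, and in particular $t\geq18$. If $r>1$, Zsigmondy's theorem gives primes $\ell_1,\ell_2$ dividing $|G|$ such that $p$ has order $r$ modulo $\ell_1$ and order $2r$ modulo $\ell_2$ (order $4r$ if $G=\Sz(q)$). They are distinct and congruent to $1$ modulo $2r$, and $\ell_1=31$ if $q=125$. So in every case $|L|$ has a prime divisor greater than $17$.

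\emph{Sporadic groups.} We use \cite{Atlas}. If $G=\PSL_2(q)$, then $L$ has an element of order $|C|>m$. This leaves $m=18$ with $L=J_3$, and $m\in\{22,23,24,28\}$. Only $m=18$ occurs for our groups, with $q=37$, and $37$ does not divide $|J_3|$. If $G=\Sz(q)$, then $|C|=41$ or $|C|\geq145$. This forces $q=32$ and $L$ to be the Monster, which has no representation of degree $124$.

\emph{Lie type, in characteristic different from $p$.} Lemma~\ref{smallReps} gives $d\geq t\geq18$. For $d\geq18$, Table~\ref{tableLie} shows that $e>d^2$. This contradicts $e\leq m<t^2$.

\emph{Lie type, in characteristic $p$.} Let $L$ be defined over $\F_s$, and suppose first that $s\geq q$. If $G=\PSL_2(q)$, then $e\leq m$ forces $L=\PSL_2(s)$ and $s=q$. If $G=\Sz(q)$, it forces $L=\Sz(q)$ or $L=\PSL_2(s)$. The latter has abelian Sylow $2$-subgroups, so it does not contain $U$.

Now suppose that $s<q$. Then $r$ is an odd prime and $s$ has order $r$ modulo $\ell_1$, so $h\geq r$. The table gives $e\geq s^{r-1}-1$. Since $p^{2r-2}-1>m$, we have $s=p$. The prime $\ell_2$ shows that $n\geq2r$ if $L=\PSL_n(p)$. It gives the same inequality if $G=\Sz(q)$ and $L$ is symplectic or orthogonal. Recalling that $r=3$ only for $p=5$, we find $e>m$ in every row with $h\geq r$, except when $p$ is odd and $L=\PSp_{2r}(p)$.
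\end{proof}
\end{proposition}

\section{Deformations of the natural representation}

Let $L=\rho_1(\Gamma)$ be as in Proposition~\ref{image}. Its natural representation embeds it irreducibly in $\PGL_{2n}(\Fbar)$, where $n=1$, $2$ or $r$ according as $L$ is $\PSL_2(q)$, $\Sz(q)$ or $\PSp_{2r}(p)$. In each case $|L|$ does not divide $(2n)!$. Let
\[\bar\sigma\colon\Gamma\to\PGL_{2n}(\Fbar)\]
be the composite. Since $\rho_1(\pi)$ is a nontrivial normal subgroup of $L$, we have $\bar\sigma(\pi)=L$.

\begin{lemma}\label{quadratic}
There is an $n$-dimensional subspace $E_0$ of $E=\Fbar^{\,2n}$ such that the elements of $\bar\sigma(Z)$ are represented by matrices $1+A$ with $A\in\Hom(E/E_0,E_0)$. The images of these maps $A$ span $E_0$.
\begin{proof}
For $\PSL_2(q)$ this is clear. For $\Sz(q)$, the elementary abelian group $\bar\sigma(Z)$ of order $q$ is the center of a Sylow $2$-subgroup. In the usual basis \cite{Suzuki}, its nontrivial elements have the block form $\left(\begin{smallmatrix}1&0\\A&1\end{smallmatrix}\right)$ with $A$ invertible.

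Let $L=\PSp_{2r}(p)$. By Zsigmondy's theorem there is $y\in T$ of prime order $\ell$ such that $p$ has order $r$ modulo $\ell$. The group $Z\langle y\rangle$ has odd order, so it lifts to $\Sp_{2r}(p)$. Since $r$ is odd, the $r$ Galois conjugates of a nontrivial eigenvalue of $y$ are different from their inverses. Hence $\F_p^{2r}$ is a sum of two irreducible $\langle y\rangle$-modules of dimension $r$. The fixed space of the $p$-group $Z$ is nonzero, proper and $y$-invariant, so it is irreducible of dimension $r$. For the same reason $Z$ acts trivially on the quotient. The span of the images of the maps $A$ is nonzero and $y$-invariant, so it is the whole fixed space.
\end{proof}
\end{lemma}

The next argument applies the usual count of equations and unknowns, as in \cite{Mazur}, to the presentations of Lemma~\ref{balanced}.

\begin{proposition}\label{deformation}
There is a field $K$ and a homomorphism $\pi\to\PGL_{2n}(K)$ whose image is not virtually solvable.
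\begin{proof}
It is enough to find such a homomorphism on some $\Gamma_H$. We will use that a finite group has only finitely many irreducible projective representations over $\Fbar$, up to conjugation.

\emph{Case $r\geq3$.} Let $\mathcal Y$ be the variety of tuples $(E',A_1,\dots,A_r)$, where $E'\subset E$ has dimension $n$ and the $A_i\in\Hom(E/E',E')$ have images spanning $E'$. It is irreducible of dimension $(r+1)n^2\geq4n^2$. Sending a fixed basis of $Z\cong\F_p^r$ to the matrices $1+A_i$, distinct points of $\mathcal Y$ give distinct homomorphisms $Z\to\PGL_{2n}(\Fbar)$.

Present $\Gamma_Z$ over $Z$ with $b$ generators and $b$ relations. The relations define a morphism
\[\mathcal Y\times\PGL_{2n}^b\to\PGL_{2n}^b,\]
whose fiber over $1$ parametrizes distinct homomorphisms $\Gamma_Z\to\PGL_{2n}(\Fbar)$. By Lemma~\ref{quadratic}, this fiber contains the restriction of $\bar\sigma$. Let $\mathcal Z$ be an irreducible component through this point. Then $\dim\mathcal Z\geq4n^2$. If $R$ is the local ring of $\mathcal Z$ at this point, we get a homomorphism $\sigma\colon\Gamma_Z\to\PGL_{2n}(R)$ which reduces to $\bar\sigma$.

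Suppose that $\sigma(\Gamma_Z)$ is virtually solvable. By Lemma~\ref{lifts} it is finite, and every point of $\mathcal Z$ factors through this finite group. The irreducible homomorphisms form a nonempty open subset of $\mathcal Z$ and fall into finitely many conjugacy classes. Then $\dim\mathcal Z\leq\dim\PGL_{2n}=4n^2-1$, a contradiction.

\emph{Case $r=1$.} Here $L=\PSL_2(p)\leq\PGL_2(\F_p)$ and $p\geq11$. Let $H\leq G$ be a Klein four-group. The group $\bar\sigma(H)\cong H$ is irreducible and has finite centralizer in $\PGL_2(\Fbar)$. Since $p$ is odd, $\bar\sigma|_H$ lifts to $\PGL_2(\Z_p)$, and we fix a lift.

Present $\Gamma_H$ over $H$ with $b$ generators and $b$ relations. The images of the generators under $\bar\sigma$ give a closed point of the $\Z_p$-scheme $\PGL_2^b$. The local ring at this point has dimension $3b+1$, and the relations impose $3b$ equations. By Krull's theorem, this ring has a quotient domain $R$ of dimension at least $1$ in which the equations hold. We obtain $\sigma\colon\Gamma_H\to\PGL_2(R)$, which reduces to $\bar\sigma$ and extends the chosen lift on $H$.

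Suppose that $\Lambda=\sigma(\Gamma_H)$ is virtually solvable. By Lemma~\ref{lifts} it is finite. If $R$ has characteristic $0$, then $\Lambda$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$, and it cannot map onto $\PSL_2(p)$. If $R$ has characteristic $p$, it is a local ring of a positive-dimensional subvariety of $\PGL_2^b$ over $\F_p$. The points of this variety give infinitely many homomorphisms $\Lambda\to\PGL_2(\Fbar)$ which agree with $\bar\sigma$ on $H$. They are irreducible, so they fall into finitely many conjugacy classes. Each class contains only finitely many of them, because $\bar\sigma(H)$ has finite centralizer. This is a contradiction.

In both cases we take $K$ to be the fraction field of $R$.
\end{proof}
\end{proposition}

\end{document}
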